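# The Latin Tableau Conjecture for Shapes with Long Sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Latin Tableau Conjecture predicts which color multiplicities can occur when a Young diagram is colored with no repeats in any row or column. We prove it exactly, for all parts, whenever the diagram fits in an $n\times n$ square and every side of its boundary has length at least $3n^{5/7}$. A sharper form covers almost all shapes with any given number of corners, and all large dilates of any shape. We also show that the conjecture is equivalent to its apparent special case, the wide partition conjecture for free matroids.

## 1. Introduction

While studying Rota's basis conjecture, Chow, Fan, Goemans and Vondrák [4] raised two problems about coloring Young diagrams. We begin by recalling them.

We identify a partition $\lambda$ with its diagram, number rows and columns from 1, and write $\lambda'$ for the conjugate. Put $\lambda[a]:=\lambda_1+\cdots+\lambda_a$. For partitions of the same size, $\lambda\succeq\mu$ means that $\lambda[a]\ge\mu[a]$ for all $a$. A *Latin tableau of shape $\lambda$ and type $\mu$* is a coloring of the boxes of $\lambda$ in which color $z$ is used $\mu_z$ times and no row or column repeats a color.

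Let $\alpha_r$ be the largest number of boxes that $r$ colors can cover without such a repeat. The differences $\delta_r:=\alpha_r-\alpha_{r-1}$ form the *chromatic difference sequence* (CDS) of $\lambda$. Clearly every type satisfies $\delta\succeq\mu$.

> **Latin Tableau Conjecture.** Every $\mu$ with $\delta\succeq\mu$ is the type of a Latin tableau of shape $\lambda$.

A partition $\lambda$ is *wide* if $\nu\succeq\nu'$ for every partition $\nu$ formed from some of the rows of $\lambda$.

> **Wide Partition Conjecture for free matroids.** If $\lambda$ is wide, then each row $x$ can be filled with a permutation of $1,\dots,\lambda_x$ so that no column repeats an entry.

Wide partitions are exactly those with $\delta=\lambda'$, and so the first conjecture implies the second [4].

Chow and Tiefenbruck [5] proved that the first four parts of $\delta$ can always be attained, and checked the Latin Tableau Conjecture inside a $12\times12$ square. The second conjecture was proved for two distinct row lengths in [4], and for three by Allsop, Kotlar and Wanless [2]. Daugherty et al. [6] treat several further families, and Aharoni, Berger, Guo and Kotlar [1] prove a weaker dual statement.

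Our main result, Theorem 1, allows arbitrarily many distinct row lengths and does not assume wideness. If $\lambda$ has $k$ distinct parts, its southeast boundary has $k$ outer *corners*, $k$ horizontal *sides* and $k$ vertical sides. We prove that a shape inside an $n\times n$ square satisfies the Latin Tableau Conjecture whenever all its sides have length at least
$$3(k+1)^{3/4}n^{1/2}.$$
No divisibility condition is imposed, and no inequality is required to be strict. Our second result, Theorem 2, is that the two conjectures are equivalent. We do not settle them for shapes with short sides.

The proof of Theorem 1 starts from a fractional coloring, obtained by maximizing entropy, whose $2\times2$ minors all have the same sign. This forces diagonally adjacent blocks of the diagram to share colors. We set some of the shared colors aside, round the rest so that all errors have one sign, and use the reserve to cancel the errors.

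Keeping such a reserve is the idea of the absorbing method. The passage from block counts to individual boxes is Hilton's method of outline squares [8], which was applied to wide partitions in [2].

We use three known facts. Let $\lambda^{a,b}$ be the set of boxes $(x,y)\in\lambda$ with $x>a$ and $y>b$.

- The CDS is weakly decreasing (de Werra; see [5, Proposition 1]). By König's edge-coloring theorem it has at most $n$ nonzero parts.
- The corner constraints determine the CDS [5, Theorem 1]:
$$\alpha_r=\min_{a,b\ge0}\bigl(r(a+b)+|\lambda^{a,b}|\bigr).\tag{1}$$
- If $\mu$ is the type of a Latin tableau of shape $\lambda$, then so is every partition that $\mu$ dominates [5, Proposition 2].

## 2. Three-Dimensional Perspective

It helps to treat rows, columns and colors alike. A *partial Latin square* is a finite set of triples $(x,y,z)$ of positive integers, no two of which agree in two coordinates. We need a fractional version, in which the index 0 records unused capacity.

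**Definition 1.** An *array of order $n$* is a function $X:\{0,\dots,n\}^3\to\mathbb R_{\ge0}$ such that

1. $X$ vanishes on triples with two or more zero coordinates, and
2. $X$ sums to 1 on each axis-parallel line whose two fixed coordinates are nonzero.

A triple is *proper* if it has no zero coordinate. The array is *positive* if it is positive on every triple with at most one zero coordinate. Its *profile* is $(\rho,\sigma,\tau)$, where $\rho_x$ is the sum of $X$ over proper triples with first coordinate $x$, and $\sigma_y,\tau_z$ are defined likewise.

An array is determined by its values on proper triples, and integer arrays are the same thing as partial Latin squares. For vectors $\rho,\sigma,\tau$ with common sum $m$, put
$$s(a,b,c):=m+ab+bc+ca-\rho[a]-\sigma[b]-\tau[c].$$
We call the inequalities $s(a,b,c)\ge0$ the *box constraints*. They are necessary for the following reason.

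**Lemma 1.** *If $X$ has profile $(\rho,\sigma,\tau)$ and $0\le a,b,c\le n$, then*
$$s(a,b,c)=\sum_{x\le a,\;y\le b,\;z\le c}X(x,y,z)\;+\sum_{x>a,\;y>b,\;z>c}X(x,y,z).$$

*Proof.* Expand the second sum by inclusion–exclusion over proper triples. The proper triples with $x\le a$ and $y\le b$ have total weight $ab-\sum_{x\le a,\,y\le b}X(x,y,0)$, and similarly for the other two pairs of coordinates. Substituting gives the identity. ∎

**Lemma 2.** *If $\delta\succeq\mu$, then $(\lambda,\lambda',\mu)$ satisfies the box constraints. In any array with this profile, and for $x,y\ge1$, the sum $\sum_{z\ge1}X(x,y,z)$ is 1 if $(x,y)\in\lambda$ and 0 otherwise.*

*Proof.* We have $|\lambda|-\lambda[a]-\lambda'[b]+ab\ge|\lambda^{a,b}|$. Hence $s(a,b,c)\ge\alpha_c-\mu[c]\ge0$ by (1).

For the second statement, row $x$ has weight at most $\min(b,\lambda_x)$ in columns $1,\dots,b$. These bounds add up to $\lambda'[b]$, so all of them are attained, for every $b$. ∎

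## 3. Reverse Regular Arrays

Following Karlin [9], we call a nonnegative matrix *reverse regular* (RR) if all its $2\times2$ minors are at most 0. We call an array *balanced* if it is unchanged by interchanging two nonzero first indices $x,x'$ with $\rho_x=\rho_{x'}$, and likewise in the other two coordinates.

The next proof combines iterative proportional fitting with the composition formula of total positivity.

**Proposition 1.** *Suppose that $\rho,\sigma,\tau$ are weakly decreasing and form the profile of a positive array. Then they form the profile of a balanced positive array*
$$X(x,y,z)=u_xv_yw_z\,A(x,y)B(y,z)C(x,z)\qquad(0\le x,y,z\le n),\tag{2}$$
*where $u,v,w$ are positive and $A,B,C$ are RR matrices whose only zero entry is at $(0,0)$.*

*Proof.* Among arrays with this profile, let $X$ maximize the entropy $\mathcal H=\sum(X-X\log X)$. By strict concavity $X$ is unique, and therefore balanced. It is positive because $t-t\log t$ has infinite derivative at 0.

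For nonzero indices put
$$A(x,y)=X(x,y,0),\qquad B(y,z)=X(0,y,z),\qquad C(x,z)=X(x,0,z).$$
Taking the proper entries as variables, Lagrange multipliers give (2) on proper triples, for some positive $u,v,w$. These equations say that $X$ is a critical point of
$$\Phi=\mathcal H+\sum\rho_x\log u_x+\sum\sigma_y\log v_y+\sum\tau_z\log w_z,$$
regarded as a function on all arrays, with the profile now allowed to vary. Since $\Phi$ is strictly concave, $X$ maximizes $\Phi$ and is the only positive array satisfying these equations.

Interchanging $x$ and $x'$ preserves $\mathcal H$, so $(\rho_x-\rho_{x'})(\log u_x-\log u_{x'})\ge0$. If $\rho_x=\rho_{x'}$, then balance and (2) give $u_x=u_{x'}$. Thus $u$ is weakly decreasing, and so are $v$ and $w$.

Let $\varepsilon=1/(1+nu_1v_1w_1)$. Call an $n\times n$ matrix $A$ *admissible* if

- it is RR and has entries in $[\varepsilon,1]$;
- it is weakly increasing in each index;
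- $u_xA(x,y)$ is weakly decreasing in $x$, and $v_yA(x,y)$ is weakly decreasing in $y$.

Define admissibility of $B$ and $C$ in the same way, using $(v,w)$ and $(u,w)$. In logarithmic coordinates the admissible triples $(A,B,C)$ form a compact convex set. It is nonempty because all-ones matrices are admissible. Map such a triple to $(\hat A,\hat B,\hat C)$, where
$$\frac1{\hat A(x,y)}=1+\sum_{z=1}^n w_z\,\bigl(u_xC(x,z)\bigr)\bigl(v_yB(y,z)\bigr)$$
and $\hat B,\hat C$ are defined symmetrically.

We check that $\hat A$ is admissible. Its entries lie in $[\varepsilon,1]$. The displayed expression decreases in $x$, while its quotient by $u_x$ increases in $x$, and the same holds for $y$. Finally, the matrices $u_xC(x,z)$ and $v_yB(y,z)$ remain RR when a column of ones is adjoined at $z=0$. By the Cauchy–Binet formula, the matrix with entries $1/\hat A(x,y)$ has nonnegative $2\times2$ minors. Hence $\hat A$ is RR.

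Brouwer's theorem now gives a fixed point. The fixed-point equations are exactly the line-sum conditions for (2). By uniqueness, the fixed point is the triple $(A,B,C)$ coming from $X$.

To finish, put $u_0=v_0=w_0=1$ and border the matrices by
$$A(x,0)=C(x,0)=\frac1{u_x},\quad A(0,y)=B(y,0)=\frac1{v_y},\quad B(0,z)=C(0,z)=\frac1{w_z},$$
with zeros at $(0,0)$. Admissibility makes the bordered matrices RR, and (2) holds on all triples. ∎

The profile $(\lambda,\lambda',\delta)$ meets many box constraints with equality, so we must pass to a limit.

**Proposition 2.** *Let $\rho,\sigma,\tau\in\mathbb R_{\ge0}^n$ be weakly decreasing, have a common sum, and satisfy the box constraints. Then they form the profile of a balanced array in which fixing any one coordinate leaves an RR matrix.*

*Proof.* Let $\theta_1=(\rho,\sigma,\tau)$, and let $\theta_0$ be the profile of the positive array whose proper entries all equal $1/(2n)$. Put $\theta_t=(1-t)\theta_0+t\theta_1$, and let $s_t$ be the corresponding function $s$. Let $t^*$ be the largest $t\in[0,1]$ for which $\theta_t$ is the profile of an array.

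The linear map from proper entries to triples of vectors with equal sums is onto. Hence the profiles of positive arrays form an open subset of that space, and $t^*>0$. For $t<t^*$, taking a convex combination shows that $\theta_t$ is the profile of a positive array. Let $X_t$ be the array supplied by Proposition 1.

Consider the ratios
$$\frac{A(a,b+1)A(a+1,b)}{A(a,b)A(a+1,b+1)}\qquad\bigl(0\le a,b<n,\ (a,b)\ne(0,0)\bigr)\tag{3}$$
and the corresponding ratios for $B$ and $C$. All are at least 1, and the analogous ratio for a larger rectangle is the product of those inside it. Choose a sequence $t\uparrow t^*$ along which $X_t$ tends to an array $X$ and each ratio has a limit in $[1,\infty]$. If $t^*=1$, then $X$ is as required. We assume $t^*<1$ and reach a contradiction.

**Case 1: some ratio tends to infinity.** By symmetry, suppose it is (3). Let $x\le a<x'$, $y\le b<y'$ and $z\le z'$. By (2), the product $X_t(x,y,z)X_t(x',y',z')$ is at most $X_t(x,y',z)X_t(x',y,z')$ divided by (3). Therefore
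$$X(x,y,z)X(x',y',z')=0.$$
Let $c$ be the largest $z'$ such that $X(x',y',z')>0$ for some $x'>a$ and $y'>b$. Both sums in Lemma 1 vanish, so $s_{t^*}(a,b,c)=0$.

On the other hand, Lemma 1 gives $s_0(a,b,c)>0$: use the triple $(n,n,n)$ if $c<n$, and $(a,b,n)$ if $c=n$. Since $s_1\ge0$ and $t^*<1$, this is impossible.

**Case 2: all ratios stay bounded.** Take two triples in the support of $X$ and exchange one coordinate between them. If each new triple has at most one zero coordinate, then (2) shows that the product of the two values of $X_t$ changes by a factor bounded away from zero. So both new triples are in the support of $X$.

All entries of $\theta_{t^*}$ are positive. Thus every nonzero index, in each coordinate, occurs in a proper triple of the support, and exchanges put every proper triple in the support. The constraint $s_1(n,n,0)\ge0$ shows that the proper triples have total weight less than $n^2$. The support therefore contains triples of each of the forms $(0,y,z)$, $(x,0,z)$, $(x,y,0)$, and exchanges supply all the others. So $X$ is positive, and openness contradicts the maximality of $t^*$. ∎

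## 4. CDS-Colorability of Shapes with Long Sides

In this section $\lambda$ fits in an $n\times n$ square, has $k$ corners, and has shortest side of length $N$. By Lemma 2 and Proposition 2, we may fix a balanced array $X$ with profile $(\lambda,\lambda',\delta)$ and with RR slices.

### 4.1 Shared Colors

Give the cell $(x,y)$ the weight $\omega(x,y):=\sum_{z\ge1}X(x,y,z)$. Boxes of $\lambda$ have weight 1, while $\omega(x,0)=n-\lambda_x$ and $\omega(0,y)=n-\lambda'_y$. A cell of positive weight carries the probability distribution $\pi(z)=X(x,y,z)/\omega(x,y)$ on the colors $1,\dots,n$.

**Lemma 3.** *Let $\pi$ be the distribution of a cell $(x,y)$ with $x\ge1$. For every color $z$:*

(a) $n\,\pi(\le z)\ge z-(\lambda_x-y)$;

(b) $n\,\pi(\ge z)\ge \lambda_x-y+2-z$ *if* $y\ge1$, *and* $n\,\pi(\ge z)\ge n+1-z$ *if* $y=0$;

(c) $n\,\pi(z)\ge\min\bigl(\pi(\le z),\pi(\ge z)\bigr)$.

*The same statements hold with rows and columns interchanged.*

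*Proof.* Write $\omega_j$ and $\pi_j$ for the weights and distributions in row $x$, omitting cells of weight zero. Then $\sum_j\omega_j=n$ and $\sum_j\omega_j\pi_j(z)=1$. Reverse regularity says that
$$\pi_j(z)\pi_{j'}(z')\le\pi_j(z')\pi_{j'}(z)\qquad(j\le j',\ z\le z').\tag{4}$$
Summing over $z\le c<z'$ shows that $\pi_j(\le c)$ is weakly increasing in $j$. Hence
$$z=\sum_j\omega_j\pi_j(\le z)\le n\,\pi_y(\le z)+(\lambda_x-y),$$
which is (a). Similarly,
$$\sum_{j\ge y}\omega_j-(z-1)\le\sum_{j\ge y}\omega_j\pi_j(\ge z)\le n\,\pi_y(\ge z),$$
which is (b).

Summing (4) over just one of the two colors gives $\pi_y(\le z)\pi_j(z)\le\pi_y(z)$ for $j\ge y$, and $\pi_y(\ge z)\pi_j(z)\le\pi_y(z)$ for $j\le y$. Multiply by $\omega_j$ and sum over $j$ to get (c). ∎

Group the rows of $\lambda$ by length into *row blocks* $1,\dots,k$, ending at rows $a_1<\cdots<a_k$. Let row 0 form block 0, with $a_0=0$. Define column blocks and $b_0<\cdots<b_k$ in the same way. For $i,j\ge1$, block $(i,j)$ lies in $\lambda$ exactly when $i+j\le k+1$.

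**Definition 2.** A *junction* is a pair $(i,j)$ of nonnegative integers with $1\le i+j\le k-1$.

We picture a junction as the point where the blocks $(i,j)$, $(i,j+1)$, $(i+1,j)$ and $(i+1,j+1)$ meet. Let $M_z(i,j)$ be the sum of $X(x,y,z)$ over the cells of block $(i,j)$. The next result says that the northeast and southwest blocks at a junction have much in common.

**Proposition 3.** *At every junction $(i,j)$,*
$$\sum_{z=1}^n\min\bigl(M_z(i,j+1),\,M_z(i+1,j)\bigr)\ge\frac{N^4}{4n^2}.$$

*Proof.* Put $a=a_i$ and $b=b_j$. Both blocks have total weight at least $N^2$. This is clear for a block inside $\lambda$. If $i=0$, then $j\ge1$, and block $(0,j+1)$ has at least $N$ cells, each of weight $n-\lambda'_{b+1}\ge\lambda'_b-\lambda'_{b+1}\ge N$. The case $j=0$ is symmetric.

By balance, all cells of a block carry the same distribution. Let $\pi$ be that of block $(i,j+1)$. Define
$$q_1=\begin{cases}\lambda_a-b&\text{if }a\ge1,\\ n&\text{if }a=0,\end{cases}\qquad q_2=\begin{cases}\lambda'_b-a&\text{if }b\ge1,\\ n&\text{if }b=0,\end{cases}$$
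and let $q=\min(q_1,q_2)$. Then $N\le q\le n$. We claim that
$$n\,\pi(\ge z)\ge q+1-z\qquad\text{and}\qquad n\,\pi(\le z)\ge z-(q-N).\tag{5}$$

The first inequality follows from Lemma 3(b) at the cell $(a,b+1)$, applied to its row if $a\ge1$ and to its column if $a=0$.

For the second, the column form of Lemma 3(a) gives
$$n\,\pi(\le z)\ge z-(\lambda'_{b+1}-a).$$
Here $\lambda'_{b+1}-a\le q_2-N$. Indeed, $\lambda'_b-\lambda'_{b+1}\ge N$ if $b\ge1$, and $a\ge N$ if $b=0$. If $a=0$, then $q=q_2$ and we are done. If $a\ge1$, the row form of Lemma 3(a) at the cell $(a,b+N)$, which lies in the same block, also gives $n\,\pi(\le z)\ge z-(q_1-N)$. This proves (5).

By (5) and Lemma 3(c),
$$\pi(q-N+r)\ge\frac{\min(r,N+1-r)}{n^2}\qquad(1\le r\le N).$$
The definition of $q$ is symmetric in rows and columns, so the distribution of block $(i+1,j)$ obeys the same bounds on the same colors. The numerators sum to at least $N^2/4$. Multiplying by the block weights completes the proof. ∎

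### 4.2 Rounding

Group the colors $1,\dots,n$ into *classes* according to the value of $\delta_z$, and let $T$ be the number of classes.

**Lemma 4.** $T\le2(k+1)^2$.

*Proof.* For fixed $r$ and $b$, the expression in (1) is linear in $a$ on each interval $[a_{i-1},a_i]$ and nondecreasing for $a\ge a_k$. The analogous statement holds for $b$. So $\alpha_r$ is the minimum of $(k+1)^2$ linear functions of $r$. This minimum has fewer than $(k+1)^2$ real breakpoints. Unless a breakpoint lies in $(r-1,r)$, the number $\delta_r$ is one of the $(k+1)^2$ slopes. ∎

Let $Y_t$ be the sum of the matrices $M_z$ over the colors of class $t$. It is indexed by $0\le i,j\le k$. Suppose that the class has $d_t$ colors, with common value $\delta_z=e_t$. Then row $i\ge1$ of $Y_t$ sums to $d_t(a_i-a_{i-1})$, and row 0 sums to $d_t(\lambda_1-e_t)$. The column sums are integers in the same way. The total $W:=\sum_tY_t$ is the integer matrix of block weights, and it vanishes unless $1\le i+j\le k+1$.

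**Proposition 4.** *If $N^4\ge44(k+1)^3n^2$, then there are nonnegative integer matrices $Z_t$, with the same row and column sums as the $Y_t$, such that $\sum_tZ_t=W$.*

*Proof.* Put $E=(k+1)^2+2(k+1)T$. By Lemma 4,
$$2E+2T\le11(k+1)^3\le\frac{N^4}{4n^2}.$$

**The reserve.** For each junction $(i,j)$ let
$$r_t(i,j)=\Bigl\lfloor\tfrac12\min\bigl(Y_t(i,j+1),\,Y_t(i+1,j)\bigr)\Bigr\rfloor.$$
Proposition 3 gives $\sum_tr_t(i,j)\ge E$. Form a matrix $R_t$ by letting each junction $(i,j)$ contribute $r_t(i,j)$ to both positions $(i,j+1)$ and $(i+1,j)$. Each position receives at most two contributions, so $R_t\le Y_t$.

**One-sided rounding.** Consider the tuples $(V_t)$ of nonnegative matrices that have the same row and column sums as $(Y_t-R_t)$ and the same sum over $t$. They form a nonempty polytope defined by $E$ equations. Choose a vertex. It has at most $E$ nonzero entries, so the matrices of fractional parts $F_t=V_t-\lfloor V_t\rfloor$ have total weight at most $E$. Each $F_t$ has integer row and column sums.

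List the row indices of $F_t$ in increasing order, each repeated as often as its row sum. List the column indices similarly, in decreasing order. Pairing the two lists gives a nonnegative integer matrix $G_t$ with the same row and column sums as $F_t$.

For any matrix $F$, write $F[i,j]$ for the sum of its entries in rows at most $i$ and columns at most $j$. Let $\eta$ be the weight of rows $0,\dots,i$ of $F_t$, plus the weight of columns $0,\dots,j$, minus the total weight of $F_t$. Then
$$G_t[i,j]=\max(0,\eta),\qquad F_t[i,j]=\eta+\sum_{i'>i,\;j'>j}F_t(i',j').\tag{6}$$
In particular $G_t[i,j]\le F_t[i,j]$. Set $Z'_t=R_t+\lfloor V_t\rfloor+G_t$. These integer matrices have the required row and column sums, and the error
$$D(i,j):=W[i,j]-\sum_tZ'_t[i,j]=\sum_t\bigl(F_t[i,j]-G_t[i,j]\bigr)$$
is an integer between 0 and $E$.

The error vanishes except at junctions. Indeed, $F_t[0,0]=0$ because $W(0,0)=0$. If $i+j\ge k$, then the last sum in (6) lies outside the support of $W$, so $F_t[i,j]=G_t[i,j]$.

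**Correction.** A *switch* at $(i,j)$ subtracts 1 from positions $(i,j+1)$ and $(i+1,j)$, and adds 1 to positions $(i,j)$ and $(i+1,j+1)$. It preserves row and column sums. It raises the partial sum $[i,j]$ by 1 and changes no other partial sum.

Perform $D(i,j)$ switches at each junction, at most $r_t(i,j)$ of them in $Z'_t$. This is possible because $D(i,j)\le E$. The total subtracted from $Z'_t$ is at most $R_t$, so the resulting matrices $Z_t$ are nonnegative. Their sum has the same partial sums as $W$, and therefore equals $W$. ∎

### 4.3 From Blocks to Boxes

The last step uses de Werra's balanced edge colorings, as in [8].

**Lemma 5.** *For any $d\ge1$, the edges of a bipartite multigraph can be divided into $d$ sets, whose sizes differ by at most 1, so that a vertex of degree $g$ meets each set in $\lfloor g/d\rfloor$ or $\lceil g/d\rceil$ edges.*

*Proof.* Split each vertex into vertices of degree $d$ and at most one of smaller degree. König's theorem divides the edges of the new graph into $d$ matchings. Exchanges along alternating paths then equalize their sizes. ∎

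**Theorem 1.** *Let $\lambda$ fit in an $n\times n$ square and have $k$ corners. If every side of $\lambda$ has length at least $3(k+1)^{3/4}n^{1/2}$, then the Latin Tableau Conjecture holds for $\lambda$. In particular, it holds if every side has length at least $3n^{5/7}$.*

*Proof.* It suffices to construct a tableau of type $\delta$. Since $N^4\ge81(k+1)^3n^2$, Proposition 4 applies. Delete row 0 and column 0 from each $Z_t$, and regard what remains as $Z_t(i,j)$ tokens of class $t$ in block $(i,j)$.

Put $\ell_i=a_i-a_{i-1}$ and $\ell'_j=b_j-b_{j-1}$. Each block $(i,j)$ of $\lambda$ holds exactly $\ell_i\ell'_j$ tokens, and no other block holds any. Class $t$ has $d_te_t$ tokens, of which at most $d_t\ell_i$ lie in row block $i$ and at most $d_t\ell'_j$ lie in column block $j$. We apply Lemma 5 three times.

1. The tokens of class $t$ are edges between row blocks and column blocks. Divide them among the $d_t$ colors of the class. Color $z$ gets $\delta_z$ tokens, with at most $\ell_i$ in row block $i$ and at most $\ell'_j$ in column block $j$.
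2. The tokens of row block $i$ are edges between column blocks and colors. Divide them among its $\ell_i$ rows. Each row gets each color at most once, and gets exactly $\ell'_j$ tokens in each column block $j$ that it meets.
3. The tokens of column block $j$ are edges between rows and colors. Divide them among its $\ell'_j$ columns. Each column gets each color at most once, and each of its boxes gets exactly one token.

This is a Latin tableau of type $\delta$.

For the last assertion, $kN\le n$ gives $k+1\le2n/N$. So $N^7\ge648n^5$ implies $N^4\ge81(k+1)^3n^2$, and $3^7>648$. ∎

**Corollary 1.**

(a) *Among shapes with $k$ corners inside an $n\times n$ square, all but a proportion $O(k^{11/4}n^{-1/2})$ satisfy the Latin Tableau Conjecture.*

(b) *Let $\lambda$ be any such shape, and replace each box by a $t\times t$ square. The resulting shape satisfies the conjecture for every integer $t\ge9(k+1)^{3/2}n$.*

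*Proof.* For (a), these shapes correspond to pairs of $k$-subsets $\{a_i\}$, $\{b_j\}$ of $\{1,\dots,n\}$. For a uniformly random pair, each of the $2k$ side lengths is distributed like $a_1$. It is therefore less than a given $L$ with probability at most $kL/n$. Take $L=3(k+1)^{3/4}n^{1/2}$.

For (b), the new shape fits in a $tn\times tn$ square and has all sides of length at least $t$. ∎

## 5. Equivalence with the Wide Partition Conjecture

We now show that any profile satisfying the box constraints can be planted inside a wide partition.

**Theorem 2.** *The following statements are equivalent.*

(a) *The Wide Partition Conjecture for free matroids.*

(b) *The Latin Tableau Conjecture.*

(c) *Any three partitions of the same integer that satisfy the box constraints form the profile of a partial Latin square.*

Statement (c) is a three-dimensional analogue of the Gale–Ryser theorem. For earlier work on partial Latin squares with prescribed counts, see [3, 7].

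The construction encodes wideness as subadditivity. Write $v_+=\max(v,0)$ and $\Delta^2h(v)=h(v+1)-2h(v)+h(v-1)$. Call a filling as in the Wide Partition Conjecture a *Latin filling*.

**Lemma 6.** *Let $h:\mathbb Z_{\ge0}\to\mathbb Z$ be subadditive with $h(0)=0$. Suppose that $\Delta^2h(v)\ge-1$ for $v\ge1$, with equality for all large $v$. Let $\lambda$ have $1+\Delta^2h(v)$ rows of length $v$. Then $\lambda$ is wide. Moreover, if $h(b)+h(c)=h(b+c)$, then in every Latin filling of $\lambda$:*

(i) *each of the first $b$ columns contains all of $1,\dots,c$;*

(ii) *a row of length at most $b+c$ has no entry greater than $c$ beyond column $b$;*

(iii) *a row of length at least $b+c$ has no entry at most $c$ in its first $b$ columns.*

*Proof.* The function $\sum_x(v-\lambda_x)_+-\binom v2$ has the same second differences as $h$ and vanishes at 0. It therefore differs from $h$ by a multiple of $v$, which gives
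$$h(b)+h(c)-h(b+c)=bc-\sum_x\bigl(\min(b,\lambda_x)+\min(c,\lambda_x)-\lambda_x\bigr)_+.\tag{7}$$

Let $\nu$ consist of some rows of $\lambda$, let $c\ge1$, and take $b=\nu_{c+1}$. Then
$$\sum_x\min(b,\nu_x)=bc+|\nu|-\nu[c],\qquad\sum_x\min(c,\nu_x)=\nu'[c].$$
The right side of (7) stays nonnegative if we sum only over the rows of $\nu$ and drop the positive parts. This yields $\nu[c]\ge\nu'[c]$, so $\lambda$ is wide.

In a Latin filling, count the entries at most $c$ in the first $b$ columns. There are at most $bc$. A row of length $v$ contributes $\min(b,v)+\min(c,v)-v$, plus the number of its entries greater than $c$ beyond column $b$. If (7) vanishes, the count must be exactly $bc$, and every row must contribute exactly its term in (7). This gives (i)–(iii). ∎

*Proof of Theorem 2.* Lemma 2 shows that (c) implies (b), and (b) implies (a) by [4]. Assume (a), and let $\rho,\sigma,\tau$ be partitions of $m$ satisfying the box constraints.

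**Step 1: three local functions.** Put $p=m+1$. For $0\le b,c\le p$ and $0\le t\le2p$, define
$$f_1(b)=-\sigma[p-b]-\binom{p-b}2,\qquad f_2(c)=-\tau[p-c]-\binom{p-c}2,$$
$$f_3(t)=m+\binom{2p-t}2-\sum_x(\rho_x-2p+t)_+.$$
If $a$ is the number of parts of $\rho$ exceeding $2p-b-c$, then $f_1(b)+f_2(c)+f_3(b+c)=s(a,p-b,p-c)$. Hence
$$f_1(b)+f_2(c)+f_3(b+c)\ge0.\tag{8}$$
Equality holds at $(b,c)=(p,p)$, $(0,p)$ and $(p,0)$. Also $\Delta^2f_1\ge-1$, $\Delta^2f_2\ge-1$, and
$$1-\Delta^2f_3(t)=\#\{x:\rho_x=2p-t\}\qquad(0<t<2p).\tag{9}$$

Add constants to $f_1$ and $f_2$ to make them nonnegative, and subtract the sum of these constants from $f_3$. Extend $f_3$ to a finitely supported integer function on $\mathbb Z$ with $\Delta^2f_3\le1$. To do this, on each side bring the slope to zero one unit at a time, and then return to the value 0 with slope $\pm1$.

Let $L\ge1$ be an integer bounding the absolute values of all three functions and of their first differences. Put $R=4L$ and $H=L(4L+1)$. Extend $f_1$ and $f_2$ outward from both ends of $[0,p]$ with successive increments
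$$L,\ L-1,\ \dots,\ 2,\ 1,\ 1,\ \dots$$
until the value $H$ is reached, and keep them constant thereafter.

The bounds on first and second differences persist, and $0\le f_1,f_2\le H$. Outside $[0,p]$ both functions are at least $L\ge|f_3|$. So (8) now holds for all integers $b$ and $c$.

**Step 2: a subadditive function.** Choose $Q>R$ so that $f_1=f_2=H$ and $f_3=0$ outside $(-Q,Q)$. Put $y_0=10Q$ and $z_0=30Q$. For $v\ge0$ define
$$g(v)=\sum_{i=0}^{v-1}(R-i)_+,$$
$$e(v)=\bigl(f_1(v-y_0)-H\bigr)+\bigl(f_2(v-z_0)-H\bigr)-f_3(v-y_0-z_0).$$
The function $g$ is concave, equals $2H$ for $v\ge R$, and satisfies $g(v)\ge Lv$ for $v\le R$. The function $e$ has first differences of absolute value at most $L$. It is supported in the three *windows* $(9Q,11Q)$, $(29Q,31Q)$ and $(39Q,41Q)$.

We check that $h_0=g+e$ satisfies $h_0(b)+h_0(c)\ge h_0(b+c)$ for $b\le c$.

- If $c\le R$, then $e$ vanishes at $b$, $c$ and $b+c$, and concavity of $g$ applies.
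- If $b\le R<c$, then $h_0(b+c)-h_0(c)\le Lb\le h_0(b)$.
- If $R<b$, then $h_0(b)$ and $h_0(c)$ are at least $H$. Also $h_0(b+c)$ is at most $3H$, and at most $2H$ outside the third window. So we may assume that $b+c$ lies in the third window and that both $b$ and $c$ lie in windows. Then $b$ is in the first window and $c$ is in the second, and the inequality is (8).

Now let
$$h(v)=h_0(v)-\binom{(v-50Q)_+}{2}.$$
The subtracted function is convex and vanishes at 0, so $h$ is subadditive. The second differences of $g$, of $e$ and of the last term have disjoint supports. Thus $h$ satisfies the hypotheses of Lemma 6 and defines a wide partition $\lambda$. By (a), $\lambda$ has a Latin filling.

**Step 3: reading off the square.** By the equality cases of (8), conclusions (i)–(iii) hold at each of
$$(y_0+p,\,z_0+p),\qquad(y_0,\,z_0+p),\qquad(y_0+p,\,z_0).$$
Put $V=y_0+z_0+p$, and call a row *special* if its length is strictly between $V$ and $V+p$. By (9), the special rows have lengths $V+p-\rho_x$, one for each part of $\rho$.

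By (ii), the special row belonging to $\rho_x$ has exactly $\rho_x$ entries at most $z_0+p$ in its first $y_0+p$ columns. By (iii), these entries exceed $z_0$ and lie beyond column $y_0$. Together, these entries form a partial Latin square $P$ with row counts $\rho$.

Consider column $y=y_0+j$, where $1\le j\le p$. By (i), it contains all of $1,\dots,z_0+p$. By (iii), rows of length at least $V+p$ supply none of these entries. By (ii), each row whose length is between $y$ and $V$ supplies exactly one. The number of such rows is
$$\begin{aligned}\sum_{v=y}^{V}\bigl(1+\Delta^2h(v)\bigr)&=(V-y+1)+\bigl(f_3(p)-f_3(p+1)\bigr)-\bigl(f_1(j)-f_1(j-1)\bigr)\\&=(z_0+p-j+1)+(p-1)-(\sigma_{p+1-j}+p-j)\\&=z_0+p-\sigma_{p+1-j}.\end{aligned}$$
So $P$ has exactly $\sigma_{p+1-j}$ entries in column $y_0+j$. Interchanging the roles of columns and entries shows that it uses the entry $z_0+j$ exactly $\tau_{p+1-j}$ times. After relabeling, $P$ has profile $(\rho,\sigma,\tau)$. ∎

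## 6. Concluding Remarks

The threshold in Theorem 1 comes from comparing an overlap of order $N^4/n^2$ with a rounding error of order k³. We do not expect either estimate to be best possible. Still, improving them is unlikely to reach sides of length 1, where a block is too small to hold a reserve. A natural intermediate question is whether the theorem holds with an absolute constant as the threshold.

Theorem 2 suggests a different way to test the conjectures. A single triple of partitions that satisfies the box constraints but is not a profile would refute both of them. Even a small triple is planted by our construction in a shape far larger than those checked in [4, 5]. A search through triples therefore examines cases that those computations did not directly cover.
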